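# HITTING TIME ASYMPTOTICS FROM A PERIODIC WORD

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Kupsa and Lacroix on the limit laws of normalized hitting times in an aperiodic ergodic system. These laws are exactly the subprobability distribution functions $F$ that vanish on $]-\infty,0]$, and on $[0,+\infty[$ are concave with $F(t)\le t$. Sets realizing a given $F$ are defined by one formula, and their hitting times are computed exactly. The proof needs neither the Rohlin lemma nor an auxiliary class of rational laws.

**1. Introduction.** Let $T$ be an *ergodic* measure-preserving map, invertible or not, of a probability space $(X,\mathcal B,\mu)$. For a measurable set $U$ of positive measure, the *hitting time* and its normalized distribution function are

$$\tau_U(x)=\inf\{k\ge1:T^kx\in U\},\qquad F_U(t)=\mu\big(\mu(U)\tau_U\le t\big).$$

The words "increasing" and "decreasing" are meant in the wide sense. For an increasing function $F$, the notation $F_n\Rightarrow F$ means that $F_n(t)\to F(t)$ wherever $F$ is continuous.

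The system is *aperiodic* if its periodic points form a null set. We use aperiodicity only through the following property:

(S) $\quad$ there are measurable sets of arbitrarily small positive measure.

On a Lebesgue space, the customary setting, aperiodicity implies (S). Indeed, a point of positive mass would be periodic by Poincaré recurrence, so $\mu$ has no atoms. On other probability spaces we take (S) as the meaning of aperiodicity. No case is lost, since without (S) there is no sequence of sets with $0<\mu(U_n)\to0$.

Lacroix (2002) determined which limit laws can occur for return times to small sets. Kupsa and Lacroix (2005) did the same for hitting times, in terms of the class

$$\mathcal F=\left\{F:\mathbb R\to[0,1]:\ \begin{array}{l}F\text{ is continuous, increasing, and zero on }]-\infty,0];\\ \text{on }[0,+\infty[,\ F\text{ is concave and }F(t)\le t\end{array}\right\}.$$

THEOREM 1 [Kupsa and Lacroix (2005)]. *Suppose that $(X,T,\mu)$ is ergodic and aperiodic. An increasing function $F:\mathbb R\to\mathbb R$ belongs to $\mathcal F$ if and only if $F_{U_n}\Rightarrow F$ for some measurable sets $U_n$ with $0<\mu(U_n)\to0$.*

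The main task is to construct the $U_n$. The original proof approximates $F$ by step functions with rational data, realizes each of them on a finite cycle, and copies the cycle along a Rohlin tower, which requires a second approximation. A later route combines the theorem of Lacroix (2002) with the integral relation between hitting and return laws due to Haydn, Lacroix and Vaienti (2005). It leaves the construction inside Lacroix's theorem. One could also start from the multiple tower theorem of Alpern (1981), a strengthening of the Rohlin lemma. For extensions to successive visits, see Chaumoître and Kupsa (2006) and Zweimüller (2016). None of these results is used below.

OUTLINE OF THE PROOF OF THEOREM 1. Both implications rest on the fact that $\mu(\tau_U=k)$ decreases with $k$ (Section 2). This forces every limit into $\mathcal F$. Conversely, from $F\in\mathcal F$ and an integer $n$ we write down a periodic word $w$ made of runs $0\,1\,2\cdots g$ (Section 3). We then take *any* sufficiently small set $A$ of positive measure, and find (Section 4) that

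$$U=\{w(\tau_A)=0\}\qquad\text{satisfies}\qquad\tau_U=1+w(\tau_A\circ T)\quad\text{a.e.}$$

The same monotonicity makes $\tau_A$ nearly uniform modulo the period of $w$. So the law of $\tau_U$ is found by counting letters, and it remains to let $n\to\infty$ (Section 5). The case $F(+\infty)<1$ needs no separate treatment.

Several ideas are borrowed. The use of decreasing jumps and the plan of carrying a periodic pattern into $X$ come from Kupsa and Lacroix (2005), who follow Lacroix (2002); our runs correspond to their skyscrapers. The linear interpolation of $F_U$ appears in Haydn, Lacroix and Vaienti (2005). Reducing $\tau_A$ modulo an integer is the device behind the classical proof of the Rohlin lemma by Kakutani skyscrapers [see Petersen (1983)]. The savings come from obtaining the pattern directly from $F$ by one rounding, and from the exact formula for $\tau_U$, which leaves no tower top or residual set to control.

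**2. The levels of a hitting time.**

LEVEL LEMMA. *If $\mu(U)>0$, the numbers $p_k=\mu(\tau_U=k)$ satisfy*

$$\mu(U)=p_1\ge p_2\ge\cdots\qquad\text{and}\qquad\sum_{k\ge1}p_k=1.$$

PROOF. We have $\{\tau_U=1\}=T^{-1}U$ and $\{\tau_U=k+1\}\subset T^{-1}\{\tau_U=k\}$, which gives the first claim. The set $\{\tau_U<\infty\}$ has positive measure and contains its own preimage, so it has measure $1$ by ergodicity. $\square$

**3. Concave limits, runs and words.** We first show that no limit lies outside $\mathcal F$.

INTERPOLATION LEMMA. *If $0<\mu(U_n)\to0$ and $F_{U_n}\Rightarrow F$, then $F\in\mathcal F$.*

PROOF. Let $G_n$ agree with $F_{U_n}$ at the integer multiples of $\mu(U_n)$ and be affine in between. Its successive slopes on $[0,+\infty[$ are $\mu(\tau_{U_n}=k)/\mu(U_n)$, $k\ge1$. By the level lemma they decrease and lie in $[0,1]$. Hence $G_n\in\mathcal F$, $G_n$ is $1$-Lipschitz, and $|G_n-F_{U_n}|\le\mu(U_n)$.

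It follows that $G_n\to F$ on the dense set of continuity points of $F$. Being increasing, and $1$-Lipschitz on a dense set, $F$ has no jump. So $F$ is continuous and $G_n\to F$ everywhere. The other conditions defining $\mathcal F$ pass to pointwise limits. $\square$

Next we encode an element of $\mathcal F$ in a word. A *run* is a word $0\,1\,2\cdots g$ with $g\ge0$.

WORD LEMMA. *Let $F\in\mathcal F$ and $n\ge1$, and put*

$$d_k=n^2\Big(F\Big(\frac kn\Big)-F\Big(\frac{k-1}n\Big)\Big),\qquad k\ge1.$$

*There is a concatenation of runs, of total length $n^2+n$, in which the number $c_k$ of occurrences of the letter $k$ satisfies*

$$c_0=n\qquad\text{and}\qquad|c_k-d_k|\le1\quad(k\ge1).$$

PROOF. Since $F\in\mathcal F$, we have $n\ge d_1\ge d_2\ge\cdots\ge0$ and $\sum_kd_k\le n^2$. For $j=1,\dots,n$ in turn, write the letter $0$ followed by all the $k\ge1$ with $d_k\ge j$, in increasing order. This produces $n$ runs. Each letter $k\ge1$ has been written $\lfloor d_k\rfloor$ times, so the length is at most $n^2+n$. Continue the last run until the length is exactly $n^2+n$. This adds no $0$, and at most one copy of any other letter. $\square$

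AN EXAMPLE OF A WORD. For $F(t)=t/(1+t)$ and $n=4$, the numbers $\lfloor d_k\rfloor$ are $3,2,1,1,0,\dots$. The word has length $20$, and the continuation of its last run is underlined:

$$01234\ \ 012\ \ 01\ \ 0\underline{123456789}.$$

**4. Reading a word along orbits.**

COUNTDOWN LEMMA. *Let $w(1)\cdots w(q)$ be a concatenation of runs in which each letter $k$ occurs $c_k$ times, and extend $w$ to all positive integers with period $q$. Let $0<\mu(A)\le q^{-2}$, and put*

$$U=\{x:\tau_A(x)<\infty,\ w(\tau_A(x))=0\}.$$

*Then $\mu(U)>0$, and*

$$|q\,\mu(\tau_U=k+1)-c_k|\le1\qquad\text{for all }k\ge0.$$

PROOF. Since $w(1)=0$, the set $U$ contains $T^{-1}A$, so $\mu(U)>0$.

For almost every $x$, the time $m=\tau_A(Tx)$ is finite. Let $k=w(m)$. The run containing position $m$ starts at position $m-k\ge1$. Therefore

$$\tau_A(T^{1+i}x)=m-i\quad\text{and}\quad w(m-i)=k-i\qquad(0\le i\le k).$$

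So, of the points $Tx,\dots,T^{k+1}x$, the last lies in $U$ and the others do not. That is,

$$\tau_U=1+w(\tau_A\circ T)\quad\text{a.e.}\tag{1}$$

Now put $r_j=\sum_{i\ge0}\mu(\tau_A=j+iq)$ for $j\ge1$. The level lemma, applied to $A$, gives

$$r_1\ge\cdots\ge r_q\ge r_{q+1}=r_1-\mu(A),\qquad r_1+\cdots+r_q=1.$$

Thus $r_1,\dots,r_q$ lie in an interval of length $\mu(A)\le q^{-2}$, and each is within $q^{-2}$ of their average $1/q$. By (1) and the invariance of $\mu$,

$$\mu(\tau_U=k+1)=\sum_{1\le j\le q,\ w(j)=k}r_j.$$

This sum has $c_k\le q$ terms, so it is within $1/q$ of $c_k/q$. $\square$

**5. Completing the proof.**

PROOF OF THEOREM 1. The interpolation lemma shows that every limit belongs to $\mathcal F$.

Conversely, let $F\in\mathcal F$. For $n\ge1$, put $q=n^2+n$ and use (S) to choose $A$ with $0<\mu(A)\le q^{-2}$. The word lemma and the countdown lemma give a set $U_n$ of positive measure whose levels $p_k=\mu(\tau_{U_n}=k)$ satisfy

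$$|qp_1-n|\le1,\qquad|qp_{k+1}-d_k|\le2\quad(k\ge1).\tag{2}$$

Since $p_1=\mu(U_n)$, we have $n\mu(U_n)\to1$, and in particular $\mu(U_n)\to0$.

Fix $t>0$ and let $K=\lfloor t/\mu(U_n)\rfloor$, so that $K/n\to t$. The value $F_{U_n}(t)=p_1+\cdots+p_K$ differs from $p_2+\cdots+p_{K+1}$ by at most $\mu(U_n)$. Also, $d_1+\cdots+d_K=n^2F(K/n)$. Summing the second estimate in (2) over $1\le k\le K$ therefore gives

$$\Big|F_{U_n}(t)-\frac n{n+1}F\Big(\frac Kn\Big)\Big|\le\mu(U_n)+\frac{2K}{n^2+n}\longrightarrow0.$$

As $F$ is continuous, $F_{U_n}(t)\to F(t)$. For $t\le0$ both functions vanish. $\square$

REMARK. The same sets realize the return time laws of Lacroix (2002). Let $\widetilde F:\mathbb R\to[0,1]$ be increasing and zero on $]-\infty,0]$, with $\int_0^\infty(1-\widetilde F)\le1$. Apply the construction to the function $F\in\mathcal F$ given by $F(t)=\int_0^t(1-\widetilde F)$ for $t\ge0$.

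For any $U$, the identity $\{\tau_U>k+1\}=T^{-1}(\{\tau_U>k\}\setminus U)$ gives $\mu(U\cap\{\tau_U>k\})=\mu(\tau_U=k+1)$. So by (2), at each continuity point $t>0$ of $\widetilde F$,

$$\frac{\mu\big(U_n\cap\{\mu(U_n)\tau_{U_n}>t\}\big)}{\mu(U_n)}=\frac{p_{K+1}}{p_1}=\frac{d_K+O(1)}{n+O(1)}\longrightarrow1-\widetilde F(t),$$

because $d_K/n$ is the mean of $1-\widetilde F$ over $[(K-1)/n,K/n]$.
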